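# The exact condition for the tail tree theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Segers proved that a Markov tree, seen from a large value at its root, converges to a tree of multiplicative random walks. His theorem assumes that the transition kernels converge pointwise and obey a uniform bound at non-extreme states. For trees with regularly varying pairs, we replace both hypotheses by one scalar identity per edge, and show that no weaker condition on individual edge laws works. When the identity fails, we bound the error sharply. We also give an exact form of the pointwise theorem without marginal assumptions. The criterion extends to Bayesian networks, with arbitrary mass on faces and without densities. For undirected graphs, the corresponding theorem holds if and only if the graph is chordal.

## 1. Known results

Limits are as $t\to\infty$, $|x|$ is the maximum norm, and $mf=\int f\,dm$. On $\mathbb R^p$ or $[0,\infty)^p$, let $\mathcal C$ be the space of bounded continuous functions that vanish near $0$. We write $m_t\to m$ if $m_tf\to mf$ for all $f\in\mathcal C$. Here $m$ does not charge $0$ and is finite outside each neighbourhood of $0$; see [11].

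Fix a regularly varying function $\beta$ of index $\alpha>0$. A vector $X$ is *regularly varying* with *tail measure* $\nu$ if $\beta(t)P(X/t\in\cdot)\to\nu$. Then $\nu$ is homogeneous of order $-\alpha$.

Let $X=(X_v)_{v\in V}$ be a nonnegative Markov tree on a finite tree $T$, and let $E_u$ be the set of edges directed away from a root $u$. Segers [17] assumes the following for each $(a,b)\in E_u$.

**(S1)** $\mathcal L(X_b/x\mid X_a=x)\Rightarrow\mathcal L(M_{ab})$ as $x\to\infty$.

**(S2)** If some $M_e$ on the path from $u$ to $a$ has an atom at $0$, then
$$\lim_{\delta\downarrow0}\limsup_{t}\sup_{x\le\delta t}P(X_b>\eta t\mid X_a=x)=0\qquad(\eta>0).\tag{1}$$

Take the $M_e$ independent, and let $\Theta_{u,v}$ be their product along the path from $u$ to $v$. The main theorem [17, Theorem 1] is
$$\mathcal L(X/t\mid X_u=t)\Rightarrow\mathcal L(\Theta_u).\tag{2}$$
If the hypotheses hold for every root and the marginal tails are regularly varying and balanced, then $X$ is regularly varying [17, Corollary 5]. For chains, see [12, 13, 14, 20].

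The strongest extensions we know are these.

- Asenova and Segers [2] treat block graphs under the analogues of (S1) and (S2). Hu, Peng and Segers [10] describe the max-stable limits of such trees.
- Casey and Papastathopoulos [4] treat chordal graphs. They assume either convergent clique densities with no limiting mass on faces, or convergent affinely normalized kernels.
- Engelke, Gnecco and Röttger [8] treat directed acyclic graphs with one root, continuously convergent structure functions and no mass on faces. Routh and Bai [15] treat homogeneous structural equations with independent heavy-tailed noise.
- Siburg and Strothmann [19], following Jaworski, treat stars. They assume $L^1$ convergence, or dominated pointwise convergence, of rescaled copula derivatives.

All of these conditions are sufficient ones. Examples show that some condition is needed ([16, Example 7.5], [19]).

## 2. New results

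### Trees

We start from an assumption that is necessary for regular variation of $X$ with balanced margins.

**(RV)** Each neighbouring pair $(X_a,X_b)$ is regularly varying, and $\beta(t)P(X_v>t)\to c_v\in(0,\infty)$ for all $v$.

By [17, Theorem 2], $\mathcal L(X_b/X_a\mid X_a>t)$ then converges to a law $\mathcal L(M_{ab})$. The tail measure $\nu_{ab}$ of the pair equals $\lambda_a(dx)P(xM_{ab}\in dy)$ on $\{x>0\}$, where $\lambda_a(dx)=c_a\alpha x^{-\alpha-1}dx$. This defines $\Theta_w$ for every node $w$, without any convergence of kernels.

A *twin* of $X_b$ is a conditionally independent copy $X_b'$ given $X_a$. With $M'_{ab}$ an independent copy of $M_{ab}$, put
$$\Delta_{ab}=\limsup_t P(X_b'>t\mid X_b>t)-\frac{c_a}{c_b}\,\mathbb E(M_{ab}\wedge M_{ab}')^\alpha .$$
This number depends only on the law of $(X_a,X_b)$.

Fix a root $u$. Put $\kappa_u=c_u$, and $\kappa_b=c_b-c_a\mathbb EM_{ab}^\alpha$ for $(a,b)\in E_u$. Let $\Theta_w^\downarrow$ agree with $\Theta_w$ at $w$ and its descendants, and vanish elsewhere. Define
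$$\nu_T=\sum_{w\in V}\kappa_w\int_0^\infty P(z\Theta^\downarrow_w\in\cdot)\,\alpha z^{-\alpha-1}dz.\tag{3}$$

**Theorem A.** Assume (RV), and let $e_0\in E_u$ be any edge starting at $u$. Every $\Delta_e$ is nonnegative, and the following hold.

(a) If $\Delta_e=0$ for all $e\in E_u\setminus\{e_0\}$, then $X$ is regularly varying with tail measure $\nu_T$, and $\mathcal L(X/X_w\mid X_w>t)\Rightarrow\mathcal L(\Theta_w)$ for **every** $w\in V$.

(b) If also $\Delta_{e_0}=0$, then (2) holds in probability. That is, for bounded continuous $f$,
$$\mathbb E\Big[\,\big|\mathbb E[f(X/X_u)\mid X_u]-\mathbb Ef(\Theta_u)\big|\ \Big|\ X_u>t\Big]\to0.$$

(c) If $\Delta_{ab}>0$, both conclusions of (a) fail for the Markov tree $(X_b',X_a,X_b)$. Hence the laws with $\Delta=0$ form the largest class of edge laws such that the conclusions of (a) hold whenever all outward edges belong to the class.

(d) Whatever the values of $\Delta_e$, for nonempty $J\subset V$ and $O=\{x:x_v>z_v\ \forall v\in J\}$ with all $z_v>0$,
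$$\limsup_t\big|\beta(t)P(X/t\in O)-\nu_T(O)\big|\le\max_{v\in J}(c_vz_v^{-\alpha})\sum_{e\in E_u\setminus\{e_0\}}\sqrt{\Delta_e}.$$
The exponent $1/2$ and the constant $1$ are optimal.

Part (a) needs a condition in only one direction of each edge. It contains [17, Corollary 5] with all nodes as roots, as shown in Section 5.

The necessity in (c) concerns edge laws: a particular tree may contain an edge with $\Delta_e>0$ and still obey (a). For reversible chains, the condition is necessary for the given process.

**Corollary.** Let $(X_n)$ be a stationary reversible nonnegative Markov chain satisfying (RV), and let $M_1,M_2,\dots$ be independent copies of $M_{01}$. Its finite-dimensional laws are regularly varying with forward tail chain $(M_1\cdots M_n)_{n\ge0}$ if and only if
$$P(X_2>t\mid X_0>t)\to\mathbb E(1\wedge M_1M_2)^\alpha .$$

### The pointwise theorem

Now drop all marginal assumptions. Fix versions of the kernels on $E_u$ and laws for the $M_e$. Let $P_t$ be the law of the tree started from $X_u=t$. For $e=(a,b)$ and bounded Lipschitz $f$, put
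$$r_e^f(t,x)=\mathbb E[f(X_b/t)\mid X_a=x]-\mathbb Ef(xM_e/t).$$

**(W)** For all $e=(a,b)\in E_u$ and all such $f$, $r_e^f(t,X_a)\to0$ in $P_t$-probability.

**Theorem B.**

(a) (S1) and (S2) imply (W), and (W) implies (2).

(b) (W) is equivalent to (2) for the enlarged tree in which, for each $(a,b)\in E_u$, a twin of $X_b$ is attached to $a$. Under (S1), it is equivalent to (2) for $X$ itself.

(c) Under (RV), with the increments it defines, $\Delta_e=0$ if and only if
$$\beta(t)P\big(|r^f_e(t,X_a)|>\varepsilon\big)\to0\quad\text{for all }\varepsilon>0\text{ and bounded Lipschitz }f.\tag{4}$$

(d) Assume (RV), and $\Delta_e=0$ for the edges of $E_u$ not starting at $u$. Suppose each edge $(u,b)$ satisfies (S1), and that for Borel sets $A_t$,
$$\beta(t)P(X_b\in A_t)\to0\ \Longrightarrow\ P_t(X_b\in A_t)\to0.\tag{5}$$
Then (2) holds.

Thus the states where a kernel misbehaves need only have probability $o(1/\beta(t))$.

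*Example.* Let $X_u$ be unit Pareto, $X_a=LX_u$ with $L$ an independent lognormal variable, and $X_b=X_a+|\tan X_a|^{1/2}$. On $(a,b)$, both (S1) and (1) fail for every version of the kernel. The density of $X_a$ is $y^{-2}\mathbb E[L;L<y]$. This gives (5) on $(u,a)$, and also $P(X_b-X_a>t)=O(t^{-2})$. Hence (RV) holds and (4) holds on $(a,b)$, so (2) is true.

### Other graphs

Let $(S,B)$ be a jointly regularly varying pair of real random vectors, with tail measure $m$. Let $\lambda$ and $\mu$ be the tail measures of $S$ and $B$. Disintegrate
$$m=\lambda\otimes K+\delta_0\otimes\iota,\qquad K(0,\cdot):=\delta_0,$$
so that $\iota$ is the part of $m$ on $\{s=0\}$. With $B'$ a twin of $B$ given $S$, call the link $S\to B$ *regular* if
$$\beta(t)\,\mathbb E[f(B/t)f(B'/t)]\to\lambda\big((Kf)^2\big)\qquad(f\in\mathcal C).\tag{6}$$
We allow $S$ to be empty. Then $\lambda=0$ and $\iota=\mu$, and the link is regular because the left side of (6) is $O(1/\beta(t))$.

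**Theorem C.**

(a) The link $S\to B$ is regular if and only if the following holds. For every regularly varying $W$ that contains $S$ as a subvector and satisfies $W\perp\!\!\!\perp B\mid S$, the vector $(W,B)$ is regularly varying with tail measure $\nu_W\otimes K+\delta_0\otimes\iota$.

(b) For scalar $B\ge0$, regularity is equivalent to (6) for the single function $f=1_{(1,\infty)}$.

(c) Partition $V$ into $V_1,\dots,V_k$, and write $V_{<j}=V_1\cup\dots\cup V_{j-1}$. Suppose $X_{V_j}\perp\!\!\!\perp X_{V_{<j}}\mid X_{S_j}$ with $S_j\subset V_{<j}$. If each $X_{S_j\cup V_j}$ is regularly varying and each link $X_{S_j}\to X_{V_j}$ is regular, then $X$ is regularly varying with tail measure
$$\sum_{j=1}^k\delta_0(dx_{V_{<j}})\,\iota_j(dx_{V_j})\prod_{i>j}K_i(x_{S_i},dx_{V_i}).$$

Under positive dependence, regularity is often automatic.

**Theorem D.** Let $(S,B)$ be nonnegative and regularly varying, with $\lambda\neq0$ concentrated on $(0,\infty)^p$. If $B$ is stochastically increasing in $S$, then the link is regular. In particular, for a Markov tree with stochastically increasing outward kernels, (RV) alone gives the conclusions of Theorem A(a) and (b).

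The last theorem marks the limits of the theory. Call a nonnegative vector $X$ *locally regular on a graph $G$* if:

- it is globally Markov for $G$, empty separators included;
- $\beta(t)P(X_v>t)\to c_v\in(0,\infty)$ for all $v$;
- for every complete set $Q$ and $v\in Q$, the vector $X_Q$ is regularly varying and the link $X_{Q\setminus v}\to X_v$ is regular.

**Theorem E.**

(a) For any tree on $V$, every nonzero tail measure on $[0,\infty)^V$ is the tail measure of a Markov tree with a strictly positive $C^\infty$ density on $(0,\infty)^V$. If $|V|\ge3$, some Markov tree with such a density satisfies (RV) but is not regularly varying.

(b) All locally regular vectors on $G$ are regularly varying if and only if $G$ is chordal.

In these constructions we choose $\beta$ to be a multiple of a power function.

**Origin of the method.** We use the Hilbert space principle that weak convergence and convergence of norms give strong convergence, in its form for varying measures (compare [1, §5.4]). For probability measures, preservation of conditional independence under limits is studied through the information topology [3, 7]. Twins underlie the dependence coefficient of [5, 6]. In copula terms, $\Delta=0$ is the condition of [19] with $L^2$ in place of $L^1$. The $L^1$ version forces $\iota=0$, so it excludes even independent pairs.

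## 3. The defect of a link

Let $m_t$ and $\lambda_t$ be $\beta(t)$ times the laws of $(S,B)/t$ and $S/t$. Put $K_tf(s)=\mathbb E[f(B/t)\mid S=ts]$. Write $\|\cdot\|_t$ and $\|\cdot\|$ for the norms of $L^2(\lambda_t)$ and $L^2(\lambda)$. The left side of (6) equals $\|K_tf\|_t^2$.

Let $\mathcal F(\mu)$ be the space of bounded Borel functions that vanish near $0$ and are continuous $\mu$-a.e. By the portmanteau theorem, convergence of integrals extends from $\mathcal C$ to such functions. For $f\in\mathcal F(\mu)$ define the *defect*
$$D(f)=\limsup_t\|K_tf\|_t^2-\|Kf\|^2 .$$

**Lemma 1.** For $f\in\mathcal F(\mu)$ and $\phi\in\mathcal F(\lambda)$,
$$\limsup_t\|K_tf-\phi\|_t^2=D(f)+\|Kf-\phi\|^2.\tag{7}$$
Moreover, $\liminf_t\|K_tf\|_t\ge\|Kf\|$, the map $\sqrt D$ is a seminorm, and $D(f)\le\mu f^2$. The link is regular if and only if $D$ vanishes on a set with dense span in $L^2(\mu)$, and then $D\equiv0$.

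*Proof.* We have $\lambda_t(\phi K_tf)=m_t(\phi\otimes f)\to\lambda(\phi Kf)$ and $\lambda_t\phi^2\to\lambda\phi^2$. Expanding the square gives
$$\|K_tf-\phi\|_t^2=\|K_tf\|_t^2-\|Kf\|^2+\|Kf-\phi\|^2+o(1).$$
This proves (7). Since $\mathcal C$ is dense in $L^2(\lambda)$, it also gives the bound on the lower limit, and
$$\sqrt{D(f)}=\inf_{\phi\in\mathcal C}\limsup_t\|K_tf-\phi\|_t.\tag{8}$$
The right side is a seminorm in $f$. Taking $\phi=0$ and using Jensen's inequality gives $D(f)\le\mu f^2$. So $\sqrt D$ is continuous for the $L^2(\mu)$ norm, and the last assertion follows. ∎

**Lemma 2.** Let $B\ge0$ be scalar with $\mu\ne0$, and put $\Delta=D(1_{(1,\infty)})/\mu(1,\infty)$. If $g:[0,\infty)\to[0,1]$ is nondecreasing and vanishes near $0$, then $D(g)\le\Delta\,\mu g$.

*Proof.* For $y>0$ and $\phi\in\mathcal C$,
$$\|K_t1_{(y,\infty)}-\phi(\cdot/y)\|_t^2=\frac{\beta(t)}{\beta(ty)}\,\|K_{ty}1_{(1,\infty)}-\phi\|_{ty}^2 .$$
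By (8), $D(1_{(y,\infty)})=\Delta\,\mu(y,\infty)$. If $g=\sum_ip_i1_{(y_i,\infty)}$ with $p_i\ge0$ and $\sum_ip_i\le1$, the triangle and Cauchy–Schwarz inequalities give
$$\sqrt{D(g)}\le\sum_ip_i\sqrt{\Delta\,\mu(y_i,\infty)}\le\sqrt{\Delta\,\mu g}.$$
A general $g$ is a limit of such finite sums in both $L^1(\mu)$ and $L^2(\mu)$. ∎

For an edge $(a,b)$ under (RV),
$$\|K1_{(1,\infty)}\|^2=\int P(xM_{ab}>1)^2\,\lambda_a(dx)=c_a\mathbb E(M_{ab}\wedge M'_{ab})^\alpha .$$
Thus $\Delta_{ab}$ is the number $\Delta$ of Lemma 2, and it is nonnegative.

**Proof of Theorem C.** (a) Suppose the link is regular. Let $\pi_t$ and $\rho_t$ be $\beta(t)$ times the laws of $W/t$ and $(W,B)/t$. Put $\pi=\nu_W$ and $\rho=\pi\otimes K+\delta_0\otimes\iota$. For $g,f\in\mathcal C$,
$$\rho_t(g\otimes1)\to\pi g=\rho(g\otimes1),\qquad\rho_t(1\otimes f)\to\mu f=\lambda Kf+\iota f=\rho(1\otimes f).$$

Regard functions of $s$ as functions of $w$. Conditional independence gives $\rho_t(g\otimes f)=\pi_t(gK_tf)$. For $\phi\in\mathcal C$,
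$$|\pi_t(gK_tf)-\pi_t(g\phi)|\le(\pi_tg^2)^{1/2}\|K_tf-\phi\|_t .$$
Since $Kf(0)=\phi(0)=0$, we also have
$$|\pi(gKf)-\pi(g\phi)|\le(\pi g^2)^{1/2}\|Kf-\phi\|.$$
Now $\pi_t(g\phi)\to\pi(g\phi)$. Apply (7) and let $\phi\to Kf$ in $L^2(\lambda)$. This gives $\rho_t(g\otimes f)\to\rho(g\otimes f)$.

Let $h\in\mathcal C$ on the product space. Choose nonnegative $g_0,f_0\in\mathcal C$ such that $\chi=g_0\otimes1+1\otimes f_0$ is at least $1$ on the support of $h$. The three limits above give $(\chi\rho_t)(g\otimes f)\to(\chi\rho)(g\otimes f)$ for $g,f\in\mathbb R+\mathcal C$. That space contains the constants and is uniformly dense in the bounded continuous functions. Hence the finite measures $\chi\rho_t$ converge weakly to $\chi\rho$. Integrating $h/(\chi\vee1)$ gives $\rho_th\to\rho h$.

For the converse, take $W=(S,B')$ and integrate $f(b')f(b)$. This gives (6).

(b) If $\mu=0$, both conditions hold by Lemma 1. Otherwise use Lemmas 1 and 2, since the functions $1_{(y,\infty)}$ have dense span in $L^2(\mu)$.

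(c) Apply (a) successively with $W=X_{V_{<j}}$ and $B=X_{V_j}$. ∎

## 4. Proof of Theorem A

Let $b\ne u$ be a leaf with parent $a$, and let $T'$ be $T$ without $b$. Comparing margins shows that $\iota_{ab}(dy)=\kappa_b\alpha y^{-\alpha-1}dy$. In particular $\kappa_b\geq0$. By (3),
$$\nu_T=\nu_{T'}\otimes K_{ab}+\delta_0\otimes\iota_{ab},\qquad K_{ab}(x,\cdot)=\mathcal L(xM_{ab}).\tag{9}$$

We first show, using only (RV), that for every $w$,
$$\nu_T(\,\cdot\cap\{x_w>0\})=\int P(z\Theta_w\in\cdot)\,\lambda_w(dz).\tag{10}$$
This is trivial for one node. Assume it for $T'$. For $w\ne b$, it follows at once from (9).

For $w=b$, use the induction hypothesis at $a$. On $\{x_a>0\}$, the measure $\nu_T$ is obtained from $\nu_{ab}(dx_a,dx_b)$ by filling in the other coordinates with $x_a$ times the tail tree of $T'$ at $a$. On $\{x_a=0,x_b>0\}$ it equals $\delta_0\otimes\iota_{ab}$, which has the same description. Since $\nu_{ab}=\lambda_b\otimes K_{ba}$ on $\{x_b>0\}$, (10) follows.

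**(a)** Apply Theorem C(c), with the two ends of $e_0$ as the first block and the other nodes as singletons, parents before children. By (9), the tail measure is $\nu_T$. Restricting to $\{x_w>1\}$ and using (10) gives the tail tree at $w$.

**(b)** Take two copies of $X$ that are conditionally independent given $X_u$. They form a Markov tree whose outward edges all have $\Delta=0$. By (a), its tail tree at $u$ consists of two independent copies of $\Theta_u$. Put $h(X_u)=\mathbb E[f(X/X_u)\mid X_u]$. Then
$$\mathbb E[h(X_u)^j\mid X_u>t]\to(\mathbb Ef(\Theta_u))^j\qquad(j=1,2),$$
which proves (b).

**(c)** By (10), either conclusion would imply
$$\beta(t)P(X_b>t,X_b'>t)\to\nu_T(x_b>1,x_{b'}>1)=c_a\mathbb E(M_{ab}\wedge M_{ab}')^\alpha .$$
This says that $\Delta_{ab}=0$.

**(d)** Put $L=\max_{v\in J}c_vz_v^{-\alpha}$ and $\rho_t=\beta(t)P(X/t\in\cdot)$. Call a nonempty product $g=\prod_{v\in I}g_v(x_v)$ *admissible* if each $g_v$ is nondecreasing, takes values in $[0,1]$, vanishes near $0$, and satisfies $\lambda_vg_v\le L$. The function $1_O$ is admissible. We prove by induction on $|V|$ that, for admissible $g$,
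$$\limsup_t|\rho_tg-\nu_Tg|\le L\sum_{e\in E_u\setminus\{e_0\}}\sqrt{\Delta_e}.$$

If $T$ consists of $e_0$, or if $|I|=1$, the left side is zero by (RV) and (10). Otherwise choose a leaf $b$ not on $e_0$, with parent $a$. If $b\notin I$, delete it and use the induction hypothesis.

If $b\in I$, write $g=Gg_b$ with $G$ admissible on $T'$. Then
$$\rho_tg=\rho_t(GK_tg_b),\qquad\nu_Tg=\nu_{T'}(GKg_b).$$
Put $\phi=1_{(\delta,\infty)}Kg_b$ and $\varepsilon_\delta=\|Kg_b-\phi\|$. The function $\phi$ is nondecreasing, and $\lambda_a\phi\le\lambda_bg_b\le L$. So $G\,\phi(x_a)$ is admissible on $T'$.

Both $\limsup_t\rho_tG^2$ and $\nu_{T'}G^2$ are at most $L$. Cauchy–Schwarz and (7) therefore give
$$\limsup_t|\rho_tg-\nu_Tg|\le\limsup_t|\rho_t(G\phi)-\nu_{T'}(G\phi)|+\sqrt L\Big(\sqrt{D(g_b)+\varepsilon_\delta^2}+\varepsilon_\delta\Big).$$
Lemma 2 gives $D(g_b)\le L\Delta_{ab}$, and $\varepsilon_\delta\to0$ as $\delta\downarrow0$. This completes the induction.

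For optimality, let $X_a$ be unit Pareto and $\beta(t)=t$. Fix $p,\theta\in(0,1)$, and let $H$ be the set of numbers with fractional part less than $p$. Put $X_u=X_a1_H(X_a)$ and $X_b=X_a\xi$, where $\xi\in\{0,1\}$ and
$$P(\xi=1\mid X_a)=(1-\theta)p+\theta1_H(X_a).$$
Then $c_u=c_b=p$, and $M_{au}$ and $M_{ab}$ are Bernoulli$(p)$. Also
$$tP(X_b>t,X_b'>t)\to p^2+\theta^2p(1-p),\qquad tP(X_u>t,X_b>t)\to p^2+\theta p(1-p).$$
So $\Delta_{ab}=\theta^2(1-p)$. For $O=\{x_u>1,x_b>1\}$ we have $\nu_T(O)=p^2$. The two sides of (d) are $\theta p(1-p)$ and $\theta p\sqrt{1-p}$. Letting $\theta\downarrow0$ shows that the exponent is optimal, and letting $p\downarrow0$ does the same for the constant. ∎

**Proof of the Corollary.** By reversibility, $X_0$ is a twin of $X_2$ given $X_1$. Compute $\nu_T(x_0>1,x_2>1)$ from (3) with root $1$, and from (10) with $w=0$. This gives
$$\mathbb E(M_1\wedge M_2)^\alpha=\mathbb E(1\wedge M_1M_2)^\alpha .$$
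The stated limit therefore implies $\Delta_{12}=0$. By stationarity, Theorem A(a) applies to each finite stretch of the chain.

Conversely, the tail chain makes $X_2/t$, given $X_0>t$, converge in law to $ZM_1M_2$, with $Z$ an independent Pareto$(\alpha)$ variable. This gives the stated limit. ∎

## 5. Kernel criteria

**Lemma 3.** Let $f\in\mathcal F(\mu)$. Suppose that $k(s)=\lim_{t\to\infty,\,s'\to s}K_tf(s')$ exists for $\lambda$-a.e. $s$. Suppose also that either $\iota=0$ or
$$\lim_{\delta\downarrow0}\limsup_t\sup_{|s|\le\delta}|K_tf(s)|=0.$$
Then $D(f)=0$.

*Proof.* For $0\le\phi\in\mathcal C$, the finite measures $\phi\lambda_t$ converge weakly. The extended continuous mapping theorem gives $\lambda_t(\phi(K_tf)^j)\to\lambda(\phi k^j)$ for $j=1,2$. The case $j=1$ shows that $k=Kf$ almost everywhere.

Choose $\chi_\delta\in\mathcal C$ with values in $[0,1]$ and equal to $1$ on $\{|s|\ge\delta\}$. The case $j=2$ gives
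$$D(f)\le\limsup_t\lambda_t\big((1-\chi_\delta)(K_tf)^2\big)\le m\big((1-\chi_\delta)\otimes|f|\big)\,\limsup_t\sup_{|s|\le\delta}|K_tf(s)|.$$
Both factors are bounded, and the first tends to $\iota|f|$ as $\delta\downarrow0$. ∎

**Theorem A(a) contains [17, Corollary 5] with all nodes as roots.** Under those hypotheses, (RV) holds by [17, Corollary 1 and Theorem 2]. By Lemma 3, $\Delta_{ab}>0$ requires both that (1) fails on $(a,b)$ and that $\iota_{ab}\ne0$. The latter means that $M_{ba}$ has an atom at $0$.

If such edges exist, choose one for which the component of $b$, after deleting the edge, is smallest. By minimality, the edges of $E_a$ inside that component have $\Delta=0$. The edges of $E_a$ in the other component satisfy (1), by (S2) for the root $b$. So Theorem A(a) applies with $u=a$ and $e_0=(a,b)$.

**Proof of Theorem D.** Let $f$ be the indicator of $\{y:y_j>z_j\ \forall j\in J\}$, with $J\ne\emptyset$ and all $z_j>0$. These functions lie in $\mathcal F(\mu)$ by homogeneity, and have dense span in $L^2(\mu)$. By Lemma 1, it suffices to check the hypotheses of Lemma 3.

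The function $g_t=K_tf$ is nondecreasing. Let $\underline g(s)$ and $\overline g(s)$ be the lower and upper limits of $g_t(s')$ as $t\to\infty$ and $s'\to s$. They are semicontinuous, hence Borel.

Take $s\in(0,\infty)^p$ in the support of $\lambda$, and $\theta>1$. The support is a cone. So there is $0\le\phi\in\mathcal C$ with $\lambda\phi>0$, compactly supported in the open box between $s$ and $\theta s$. For $s'$ near $s$ and $s''$ near $\theta s$,
$$g_t(s')\le\frac{\lambda_t(\phi g_t)}{\lambda_t\phi}\le g_t(s'').$$
The middle term converges, so $\overline g(s)\le\underline g(\theta s)$.

Thus the open intervals $(\underline g(rs),\overline g(rs))$, $r>0$, are disjoint, and all but countably many are empty. In polar coordinates, $\lambda$ is a product measure with an atomless radial factor. Hence $\underline g=\overline g$ almost everywhere.

Finally, monotonicity gives
$$\sup_{|s|\le\delta}g_t(s)\le\frac{\lambda_tg_t}{\lambda_t((\delta,\infty)^p)}\longrightarrow\frac{\delta^\alpha\,\mu f}{\lambda((1,\infty)^p)},$$
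and the limit tends to $0$ with $\delta$. ∎

**Proof of Theorem B.** Write $k(s)=\mathbb Ef(sM_e)$. This function is bounded and continuous on $[0,\infty)$.

(a) Add the nodes one at a time. Suppose $X_U/t\Rightarrow\Theta_{u,U}$ under $P_t$, and let $b\notin U$ have parent $a\in U$. For bounded continuous $g$,
$$\mathbb E_t[g(X_U/t)f(X_b/t)]=\mathbb E_t[g(X_U/t)k(X_a/t)]+\mathbb E_t[g(X_U/t)\,r_e^f(t,X_a)].$$
Under (W), the last term tends to $0$. So the convergence extends to $U\cup\{b\}$, and (2) follows.

Now assume (S1) and (S2), and run the same induction. By (S1), $r_e^f(t,ts')\to0$ as $t\to\infty$ and $s'\to s>0$. If $P(\Theta_{u,a}=0)>0$, then (S2) gives this for $s=0$ as well. The extended continuous mapping theorem yields (W) for $e$, and the induction continues.

(b) If (W) holds, it holds for the enlarged tree, so (a) applies to that tree. Conversely,
$$\mathbb E_t[r_e^f(t,X_a)^2]=\mathbb E_t\big[(f(X_b/t)-k(X_a/t))(f(X_b'/t)-k(X_a/t))\big].$$
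Under (2) for the enlarged tree, this tends to $0$, because the two limiting factors are independent and centred given $\Theta_{u,a}$.

Next assume (S1) and (2), and take $f(0)=0$. On $\{\delta\le X_a/t\le1/\delta\}$, the error $r^f_e$ tends to $0$ uniformly. Tightness controls the event $\{X_a/t>1/\delta\}$. By the portmanteau theorem,
$$\limsup_t\mathbb E_t\big[|r^f_e(t,X_a)|;X_a\le\delta t\big]\le2\sup_{s\le\delta}\mathbb E|f(sM_e)|.$$
Letting $\delta\downarrow0$ proves (W).

(c) Let $f\in\mathcal C$, so that $k=Kf$ and $k(0)=0$. With $\chi_\delta$ as in Lemma 3, the functions $\phi_\delta=\chi_\delta k$ converge to $k$ uniformly and in $L^2(\lambda)$.

If $D(f)=0$, then Chebyshev's inequality and (7) give, for small $\delta$,
$$\limsup_t\lambda_t(|K_tf-k|>\varepsilon)\le4\varepsilon^{-2}\|k-\phi_\delta\|^2 .$$
Let $\delta\downarrow0$. Adding constants and taking uniform limits extends the result to all bounded continuous $f$, which gives (4).

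Conversely, assume (4), let $f\in\mathcal C$ be Lipschitz, and choose $\delta$ with $\|k-\phi_\delta\|_\infty\le\varepsilon$. Then
$$\|K_tf-\phi_\delta\|_t^2\le2\varepsilon\,\lambda_t|K_tf-\phi_\delta|+4\|f\|_\infty^2\,\lambda_t(|K_tf-k|>\varepsilon).$$
Hence $D(f)\le4\varepsilon\,\mu|f|$ for every $\varepsilon>0$. Lemma 1 gives $\Delta_e=0$.

(d) Property (5) passes from a node $a\neq u$ to each child $b$. Indeed, suppose $\beta(t)P(X_b\in A_t)\to0$, and put $h_t(x)=P(X_b\in A_t\mid X_a=x)$. Markov's inequality gives $\beta(t)P(h_t(X_a)>\varepsilon)\to0$. So $P_t(h_t(X_a)>\varepsilon)\to0$, and hence $P_t(X_b\in A_t)\to0$.

Now (4) and (5) give (W) for the edges not starting at $u$. For the other edges, (W) is (S1). ∎

## 6. Proof of Theorem E

**A vector that is only pairwise regularly varying.** Let $k\ge3$, let $R$ be unit Pareto, and put $H=\bigcup_{j\ge1}[(2j)!,(2j+1)!)$. Given $R$, choose $\xi\in\{0,1\}^k$ uniformly among the vectors with even sum if $R\in H$, and with odd sum otherwise. Set
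$$Y_v=2^{\xi_v}R.\tag{11}$$
Each pair $(\xi_a,\xi_b)$ is uniform and independent of $R$. So each pair $(Y_a,Y_b)$ is regularly varying with $\beta(t)=t$.

Along $t_j=j!\sqrt j$, the measures $tP(Y/t\in\cdot)$ have different limits for even and odd $j$: only one of the limits charges the ray through $(2,1,\dots,1)$. So $Y$ is not regularly varying.

**(a)** Let $Y\ge0$ be any vector indexed by $V$ with $P(|Y|>t)=O(t^{-\alpha})$. We construct a Markov tree $X$ with positive smooth density such that
$$t^\alpha\big(2\,\mathbb Ef(X/t)-\mathbb Ef(Y/t)\big)\to0\quad\text{for all Lipschitz }f\in\mathcal C.\tag{12}$$
This suffices. For the first claim, let $Y$ have the normalized restriction of the given measure to $\{|x|>1\}$. For the second, use (11).

*Encoding.* Put $N_v=\lfloor Y_v+\sqrt{|Y|}\rfloor$. Then $N_w+1\le(N_v+2)^2$ for all $v,w$. So only finitely many values $n$ of $N$ have a given coordinate $n_v$. For each $v$, choose smooth probability densities $\varphi_{v,n}$, compactly supported in $(n_v,n_v+1)$, with disjoint supports for distinct $n$. Define
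$$p(x)=\sum_nP(N=n)\prod_v\varphi_{v,n}(x_v).$$
Its margins $p_v$ and $p_{ab}$ are locally finite sums, hence smooth. On $\{p>0\}$, each coordinate determines $n$. Therefore, with $d_v$ the degree of $v$ and the first product over undirected edges,
$$p=\prod_{\{a,b\}}p_{ab}\Big/\prod_vp_v^{d_v-1}\quad\text{and}\quad x_w\le(x_v+2)^2\ \ \forall v,w\qquad\text{on }\{p>0\}.\tag{13}$$

A vector $\tilde X$ with density $p$ can be coupled so that $|\tilde X-Y|\le\sqrt{|Y|}+1$. Fix a Lipschitz $f\in\mathcal C$. For some $\varepsilon>0$ and all large $t$, the difference $f(\tilde X/t)-f(Y/t)$ vanishes when $|Y|\le\varepsilon t$. It tends to $0$ uniformly on $\{|Y|\le At\}$ for each $A$, and $t^\alpha P(|Y|>At)=O(A^{-\alpha})$. Hence
$$t^\alpha\,\mathbb E|f(\tilde X/t)-f(Y/t)|\to0.\tag{14}$$

*Positivity.* Put $q(x)=e^{-x}$, $h_v=(p_v+q)/2$ and $h_{ab}=(p_{ab}+q\otimes q)/2$. These margins are consistent, so
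$$h=\prod_{\{a,b\}}h_{ab}\Big/\prod_vh_v^{d_v-1}$$
is the positive smooth density of a Markov tree $X$ with these margins. By (13),
$$2h\ge p^*:=p\prod_v\Big(\frac{p_v}{p_v+q}\Big)^{d_v-1},$$
and for large $t$,
$$\int_{x_w>t}(p-p^*)\le\sum_v(d_v-1)\int_{\sqrt t-2}^\infty q=O(e^{-\sqrt t}).$$
Also $\int_{x_w>t}(2h-p)=e^{-t}$ and $|2h-p|\le(2h-p)+2(p-p^*)$. Thus $\int_{|x|>t}|2h-p|=O(e^{-\sqrt t})$. Together with (14), this proves (12).

**(b)** Suppose $G$ is chordal. Order the nodes so that the earlier neighbours $S_v$ of each node $v$ form a complete set.

Then $S_v$ separates $v$ from the other earlier nodes. Otherwise, take a shortest path from $v$ to an earlier node that avoids $S_v$. It has interior nodes, all later than $v$. The two neighbours on the path of its latest node are adjacent, which shortens the path, a contradiction. Theorem C(c) now shows that a locally regular vector is regularly varying.

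If $G$ is not chordal, it has an induced cycle $C=\{1,\dots,k\}$ with $k\ge4$. We use two-out-of-$k$ secret sharing, as in [18]. Take $Y$ from (11), an independent uniform variable $Z$ on $[0,1)$, and an injection $\sigma:\mathbb N_0^k\to(0,1/k)$. Put
$$X_v=\lfloor Y_v\rfloor+\operatorname{frac}\big(Z+v\,\sigma(\lfloor Y\rfloor)\big)\qquad(v\in C).$$
Give the other nodes independent unit Pareto variables. Since $|X_C-Y|\le1$, all pairs in $X_C$ are regularly varying, but $X$ is not.

*Markov property.* Any two coordinates of $X_C$ determine $\sigma(\lfloor Y\rfloor)$, hence $\lfloor Y\rfloor$ and $Z$, hence all of $X_C$. Suppose $S$ separates $A$ from $B$. If $A$ or $B$ misses $C$, conditional independence is immediate. Otherwise $S$ contains two nodes of $C$. Then $X_C$ is a function of $X_S$, and conditional independence again follows.

*Links on the cycle.* Each single fractional part is independent of $Y$. The law of $Y_b/Y_a$ given $Y_a=y$ does not depend on $y>2$. Hence (S1) holds on every edge of $C$, in both directions. So does (1), because $X_b\le2X_a+3$. By Lemma 3, these links are regular.

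*Complete sets.* A complete set $Q$ meets $C$ in at most two adjacent nodes. So $X_Q$ consists of independent regularly varying pieces, and is regularly varying by Theorem C(c). The law of $X_v$ given $X_{Q\setminus v}$ depends on at most one coordinate, a neighbour on $C$. In (8), take $\phi$ to depend on that coordinate only, or $\phi=0$ if there is none. This shows that $X_{Q\setminus v}\to X_v$ is regular.

Thus $X$ is locally regular on $G$ but not regularly varying. ∎
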